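\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}

\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem*{Prop}{Proposition}
\newtheorem*{Addth}{Addendum to Theorem~\ref{ThBE}}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{^{-1}}
\newcommand{\ti}{\tilde}
\newcommand{\defeq}{\coloneqq}
\newcommand{\gB}{\mathscr{B}}
\newcommand{\OD}{\mathcal{O}(D)}
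\newcommand{\Al}{\mathscr{A}^\Ga_\om}
\newcommand{\RL}{\mathscr{R}_{\eps,L}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ID}{Id}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\cont}{cont}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\begin{document}

\thispagestyle{empty}
\begin{center}
{\bf\LARGE \'Ecalle-Voronin's invariants\\[1.5ex] by integration along a spiral}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dudko and Sauzin described the Borel singularities of the formal Fatou
coordinate of a simple parabolic germ, and deduced a geometrically convergent
series for each \'Ecalle-Voronin invariant. We give a simpler proof of their
results. When the integration path leaves the origin along a suitable
logarithmic spiral, a single induction yields the convergence, with the optimal
ratio. The residues are then identified with the invariants by taking the mean
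value of a periodic function.
\end{abstract}

\section{Alien operators and Volterra transforms}

We begin with the vocabulary of \cite{DS}, which comes from \'Ecalle's theory
\cite{Eca}, and with two elementary lemmas. They will serve in the next section
to reprove the theorems of \cite{DS}.

Let $\OD$ be the space of holomorphic functions on $D\defeq\{\abs\ze<2\pi\}$,
and let $X$ be the universal cover of $\C\setminus2\pi\I\Z$, based at~$1$.
Paths are piecewise~$C^1$, $\cont_\ga$ is analytic continuation along~$\ga$,
and $\log\ze$, $\ze^\be$ have their principal values near~$1$.
For $\RE\be>-1$, the formal Borel transform $\gB\colon\ti\phi\mapsto\hat\phi$
acts termwise on $z^{-\be-1}\C[[z\ii]]$ by
$z^{-\nu-1}\mapsto\ze^\nu/\Ga(\nu+1)$. It turns products into convolutions and
$-\frac{\dd}{\dd z}$ into multiplication by~$\ze$. We write
$C_g\ti\phi\defeq\ti\phi\circ g$.

\begin{Def}
A series $\ti\phi\in z^{-\be-1}\C[[z\ii]]$ is \emph{$2\pi\I\Z$-resurgent} if
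$\hat\phi\in\ze^\be\OD$ and the germ of~$\hat\phi$ at~$1$ extends
holomorphically to~$X$. Let $\om\in2\pi\I\Z$ and let $\Ga$ join $1$ to $\om+1$
in $\C\setminus2\pi\I\Z$. Such a series is \emph{$(\om,\Ga)$-simple} if, for
$\ze$ near~$1$,
\begin{equation}\label{simple}
\cont_\Ga\hat\phi(\om+\ze)=\frac{a}{2\pi\I\ze}
+\hat\chi(\ze)\frac{\log\ze}{2\pi\I}+\hat R(\ze),
\qquad a\in\C,\quad\hat\chi,\hat R\in\OD.
\end{equation}
The \emph{alien operator} is then given by
$\Al\ti\phi\defeq a+\gB\ii\hat\chi\in\C[[z\ii]]$.
\end{Def}

\noindent
(This implies simplicity in the sense of \cite{DS}, where $\hat\chi$ and
$\hat R$ need only be germs at~$0$.)

\begin{Lm}\label{LmKer}
For $b\in z\ii\C\{z\ii\}$ and $c\in1+z\ii\C\{z\ii\}$, define an entire function
by
\begin{equation}\label{kernel}
K_c(\xi,\ze)\defeq\frac1{2\pi\I}\oint c(z)\,\ee^{\ze z-\xi(z+b(z))}\,\dd z,
\end{equation}
the integral being taken over a large circle. Then $\gB(c-1)=K_c(0,\ze)$ and
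\[
\gB\big(c\,C_{\id+b}\ti\phi-\ti\phi\big)(\ze)
=\int_0^\ze K_c(\xi,\ze)\hat\phi(\xi)\,\dd\xi
\qquad\text{whenever $\hat\phi\in\ze^\be\OD$.}
\]
\end{Lm}

\begin{proof}
Write $c\,\ee^{-\xi b}-1=\sum_{j\geq0}g_j(z)\xi^j$, with
$g_j\in z\ii\C\{z\ii\}$ and $g_0=c-1$. By Taylor's formula,
$c\,C_{\id+b}\ti\phi-\ti\phi=\sum g_j\,(-\frac{\dd}{\dd z})^j\ti\phi$, whose
Borel transform is
$\sum\int_0^\ze\hat g_j(\ze-\xi)\,\xi^j\hat\phi(\xi)\,\dd\xi$.
The residue theorem gives
$\hat g_j(\ze)=\frac1{2\pi\I}\oint g_j(z)\,\ee^{\ze z}\,\dd z$, so
$\sum\hat g_j(\ze-\xi)\,\xi^j$ converges locally uniformly to $K_c(\xi,\ze)$.
\end{proof}

\begin{Lm}\label{LmSum}
Let $\ti\phi_k\in z^{-\be-1}\C[[z\ii]]$, $k\geq0$, be $(\om,\Ga)$-simple.
Suppose that $\hat\phi_k=O(\La^k)$ on each compact subset of~$X$, with
$0<\La<1$. Then each coefficient of $\ti\phi_k$ and of $\Al\ti\phi_k$ is
$O(\La^k)$. The coefficientwise sum $\ti\phi\defeq\sum\ti\phi_k$ is
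$(\om,\Ga)$-simple, with $\hat\phi=\sum\hat\phi_k$ on~$X$ and
$\Al\ti\phi=\sum\Al\ti\phi_k$.
\end{Lm}

\begin{proof}
Let $a_k,\hat\chi_k,\hat R_k$ be as in~\eqref{simple}. On any circle
$\abs\ze=r<2\pi$, the function $\ze^{-\be}\hat\phi_k$ is $O(\La^k)$. So
is~$\hat\chi_k$, being the difference of two consecutive branches of
$\cont_\Ga\hat\phi_k(\om+\ze)$, and hence so is $a_k+2\pi\I\ze\hat R_k$,
by~\eqref{simple}. These three functions belong to~$\OD$. By the maximum
principle the bounds hold inside the circle, and we can sum over~$k$.
\end{proof}

\section{The Borel singularities of the formal Fatou coordinate and the horn maps}

Let $f=(\id+b)\circ(\id+1)$, with $b=-\rho z\ii+O(z^{-2})$ convergent, be a
simple parabolic germ at~$\infty$. Its formal Fatou coordinate is
$z+\rho\log z+\ti\ph$, where $\ti\ph\in z\ii\C[[z\ii]]$ is determined by
\begin{equation}\label{abel}
C_{\id-1}\ti\ph=C_{\id+b}\ti\ph+b_*,\qquad
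b_*\defeq b+\rho\log\tfrac{1+z\ii b}{1-z\ii}\in z^{-2}\C\{z\ii\}.
\end{equation}
Let $[\ti\ph]_p$ be the sum of the terms of~$\ti\ph$ in $z\ii,\ldots,z^{-p}$,
and $\{\ti\ph\}_p\defeq\ti\ph-[\ti\ph]_p$.

The invariants are defined through the following standard facts
\cite[\S2]{DSun}, which we use only for Theorem~\ref{ThEV}. Let
$\Sigma^\pm\defeq\{\abs z>R,\ \abs{\arg(\pm z)}<\frac{3\pi}4\}$ with $R$ large.
The Borel sums $\ph^\pm$ of~$\ti\ph$ are holomorphic on~$\Sigma^\pm$ and, for
some $M>0$,
\begin{equation}\label{gevrey}
\abs[\big]{\ph^\pm(z)-[\ti\ph]_p(z)}\leq M^{p+1}p!\,\abs z^{-p-1},
\qquad z\in\Sigma^\pm,\quad p\geq0.
\end{equation}
The normalized Fatou coordinates are $v_*^\pm\defeq z+\rho\log z+\ph^\pm$, with
$\arg z\in(-\pi,\pi)$ for~$v_*^+$ and $\arg z\in(0,2\pi)$ for~$v_*^-$. They are
univalent, and $v_*^-(\Sigma^-)$ contains all large~$Z$ with
$\abs{\arg(-Z)}<\frac{2\pi}3$. The upper and lower lifted horn maps
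$v_*^+\circ(v_*^-)\ii$ are $\id+P_+$ and $\id-2\pi\I\rho+P_-$, where
\[
P_\pm(Z)=\sum_{j\geq1}A_{\pm j}\,\ee^{\pm2\pi\I jZ}
\qquad\text{for $\pm\IM Z$ large.}
\]
The numbers $A_m$, $m\in\Z^*$, are the \emph{\'Ecalle-Voronin invariants}
\cite{Eca}, \cite{Vor}.

Fix $\om\in2\pi\I\Z^*$ and a path~$\Ga$ from $1$ to $\om+1$ avoiding
$2\pi\I\Z$. Set $\al\defeq-\rho\om$, take any integer $N\geq0$ with
$N+1>-2\RE\al$, and put $\be\defeq\al+N$. Then
\[
\RE\be>-1,\qquad\la\defeq\abs[\Big]{\frac{\al}{\be+1}}<1.
\]
The Borel counterpart of $C_{\id-1}-\ID$ is multiplication by $\ee^\ze-1$.
This operator therefore has inverses
$E\colon z^{-2}\C[[z\ii]]\to z\ii\C[[z\ii]]$ and
$E_\be\colon z^{-\be-2}\C[[z\ii]]\to z^{-\be-1}\C[[z\ii]]$.
Following \cite{DS}, we set
\[
c_\al\defeq\big(\tfrac{1+z\ii b}{1-z\ii}\big)^\al,\qquad
B_\al\defeq c_\al\,C_{\id+b}-\ID,\qquad
B^\om\defeq\ee^{-\om b_*}C_{\id+b}-\ID,
\]
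and $b_\al\defeq z^{-\al}(1-z\ii)^{-\al}b_N\in z^{-\be-2}\C\{z\ii\}$, where
\begin{equation}\label{bN}
b_N\defeq b_*-(C_{\id-1}-C_{\id+b})[\ti\ph]_N
=(C_{\id-1}-C_{\id+b})\{\ti\ph\}_N.
\end{equation}
(The first expression shows that $b_N$ converges, the second that it is
$O(z^{-N-2})$.)

\begin{Prop}
The series $\ti\Psi_k\defeq(EB^\om)^k1$ lies in $z^{-k}\C[[z\ii]]$, and
$\sum_{k\geq0}\ti\Psi_k=\ee^{-\om\ti\ph}$.
\end{Prop}

\begin{proof}
The operator $B^\om$ raises the order by at least two and $E$ lowers it by one.
So $\sum\ti\Psi_k$ is the only solution of $\ti\Psi=1+EB^\om\ti\Psi$.
By~\eqref{abel}, $(C_{\id-1}-\ID)\ee^{-\om\ti\ph}=B^\om\ee^{-\om\ti\ph}$, and
applying~$E$ shows that $\ee^{-\om\ti\ph}$ is a solution.
\end{proof}

For $\eps,L>0$, let $\RL$ consist of the paths that start at~$1$, are shorter
than~$L$, and keep a distance greater than~$\eps$ from $2\pi\I\Z$.

\begin{Th}\label{ThBE}
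Let $\ti\Phi\defeq z^{-\al}\{\ti\ph\}_N$ and
$\ti\Phi_k\defeq(E_\be B_\al)^kE_\be b_\al$ for $k\geq0$. Take any
$\La\in(0,1)$ with $\La\geq\la$.
\begin{itemize}
\item[--] All the series $\ti\Phi_k$, as well as~$\ti\Phi$, are
$(\om,\Ga)$-simple.
\item[--] Given $\eps,L>0$, there is $C_0>0$ such that
$\abs{\cont_\ga\hat\Phi_k}\leq C_0\La^k$ along every $\ga\in\RL$, for all~$k$.
One has $\hat\Phi=\sum_{k\geq0}\hat\Phi_k$ on~$X$.
\item[--] There are numbers $S^\Ga_{\om,k}=O(\La^k)$ such that, with
$S^\Ga_\om\defeq\sum_{k\geq0}S^\Ga_{\om,k}$,
\begin{equation}\label{bridge}
\Al\ti\Phi_k=\sum_{k_1+k_2=k}S^\Ga_{\om,k_1}\ti\Psi_{k_2},
\qquad
\Al\ti\Phi=S^\Ga_\om\,\ee^{-\om\ti\ph}.
\end{equation}
\end{itemize}
\end{Th}

\begin{Th}\label{ThEV}
If $\om=2\pi\I m$ and $\Ga$ is the segment $[1,\om+1]$, then
\[
A_{-m}=\ee^{-4\pi^2m\rho}\,S^\Ga_\om\quad\text{for $m>0$},
\qquad
A_{-m}=-S^\Ga_\om\quad\text{for $m<0$}.
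\]
\end{Th}

\begin{Rem}
Both theorems and the addendum below are due to Dudko and Sauzin \cite{DS}, who
state them for $N\geq\max\{0,-2\RE\al\}$ and some $\La<1$. Theorem~\ref{ThEV}
and the second formula of~\eqref{bridge}, the Bridge equation, go back to
\'Ecalle \cite{Eca}. See \cite{Sau} for an introduction, and \cite{BE} for
expansions of the invariants in multizeta values.
We keep from \cite{DSun} and \cite{DS} the Volterra recursion~\eqref{rec}, the
formal identifications, the induction on~$k$ behind~\eqref{bridge}, and the use
of monodromy in Lemma~\ref{LmSum}.
\end{Rem}

\begin{Rem}
The main simplification concerns convergence. Near~$0$, the Borel counterpart
of $E_\be B_\al$ is approximately
$\hat\phi\mapsto\frac\al\ze\int_0^\ze\hat\phi$. Taking absolute values along a
ray costs a factor $\abs\al/(\RE\be+1)$, which may exceed~$1$. The proof in
\cite{DS} therefore splits off a jet of high order, controls it by the
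eigenvalues of a triangular matrix, estimates the remainder in a scale of
weighted spaces, and solves the coupled recursion. (Rays and weighted spaces
are also used for the Volterra equations of \cite{FF}.) On the spiral where
$\ze^{\be+1}>0$, the factor is $\la<1$ and none of this is needed. Spirals
adapted to a complex exponent are a classical device for singular differential
equations.

For Theorem~\ref{ThEV}, \cite{DS} uses growth estimates on non-principal
sheets, a lemma on multiplication by~$z^{-\al}$ for Laplace integrals along
curved paths, and the compatibility of Borel summation with exponentiation. We
avoid all three by computing one residue from the inverse Laplace integral.
See \cite{KMRR} for related integral transforms of Fatou coordinates.
\end{Rem}

\begin{Rem}
The operator $E_\be B_\al$ multiplies the coefficient of $z^{-\be-1}$ by
$\al/(\be+1)$. So, if $z^{-N-1}$ occurs in~$\ti\ph$, the maximum principle
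applied to $\ze^{-\be}\hat\Phi_k$ shows that no ratio smaller than~$\la$ works
on the unit circle.
\end{Rem}

All the proofs start from the kernel $K\defeq K_{c_\al}$, whose expansion in
the proof of Lemma~\ref{LmKer} is the series called~$K_\al$ in \cite{DS}. That
lemma gives
\begin{equation}\label{rec}
\hat\Phi_0(\ze)=\frac{\hat b_\al(\ze)}{\ee^\ze-1},\qquad
\hat\Phi_k(\ze)=\frac1{\ee^\ze-1}\int_0^\ze K(\xi,\ze)\,\hat\Phi_{k-1}(\xi)\,\dd\xi.
\end{equation}
Since $\ze^{-\be-1}\hat b_\al$ and $K$ are entire, it follows by induction that
each $\ti\Phi_k$ is $2\pi\I\Z$-resurgent and that \eqref{rec} holds on~$X$, the
integral being taken along $(0,1]$ and then along a path from $1$ to~$\ze$.
By~\eqref{kernel}, $K(\ze,\ze)$ is the coefficient of~$z\ii$ in
$c_\al\,\ee^{-\ze b}$, namely $\al+\rho\ze$. In particular
\[
K(0,0)=\al,\qquad K(\om,\om)=0.
\]

\begin{Addth}
Let $\ti\Ga$ be the path formed by $(0,1]$, $\Ga$ and $[\om+1,\om]$,
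parametrized by arc length. Then
$S^\Ga_{\om,0}=2\pi\I\cont_{\ti\Ga}\hat b_\al(\om)$ and, for $k\geq1$,
\[
S^\Ga_{\om,k}=2\pi\I\int_{s_1\leq\cdots\leq s_k}
\cont_{\ti\Ga}\hat b_\al(\xi_1)\prod_{j=1}^k
\frac{K(\xi_j,\xi_{j+1})}{\ee^{\xi_j}-1}\;\dd\xi_1\cdots\dd\xi_k,
\]
where $\xi_j=\ti\Ga(s_j)$ for $j\leq k$ and $\xi_{k+1}=\om$.
\end{Addth}

\begin{proof}[Theorem~\ref{ThBE} implies the Addendum]
By~\eqref{bridge}, $S^\Ga_{\om,k}$ is the limit of
$2\pi\I(\ee^\eta-1)\cont_\Ga\hat\Phi_k(\om+\eta)$ as $\eta\downarrow0$. This
settles $k=0$. For $k\geq1$, iterating~\eqref{rec} expresses this quantity as
the announced integral, with $\ti\Ga$ stopped at $\xi_{k+1}=\om+\eta$. The
$j$th factor of the product is $O(1/s_j)$ uniformly in~$\eta$: it stays bounded
on the last segment because $K(\om,\om)=0$ and
$\abs{\xi_{j+1}-\om}\leq\abs{\xi_j-\om}$ there. The integrand is thus
$O\big(s_1^{\RE\be+1}/(s_1\cdots s_k)\big)$, which is integrable on the
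simplex, and dominated convergence applies.
\end{proof}

\begin{proof}[Theorem~\ref{ThBE} implies Theorem~\ref{ThEV}]
Let $\mathcal C$ be a path in~$\Sigma^+$ that comes from infinity in the
direction $-\frac{2\pi}3$ and returns to it in the direction $\frac{2\pi}3$.
For small $\ze>0$,
\begin{equation}\label{inv}
2\pi\I\,\hat\Phi(\ze)=\int_{\mathcal C}\ee^{\ze z}z^{-\al}
\big(\ph^+-[\ti\ph]_N\big)(z)\,\dd z.
\end{equation}
This follows from Watson's classical argument \cite{Wat}. Replace $\ph^+$ by
$[\ti\ph]_p$ with $p>N$. Hankel's formula for $1/\Ga$ then turns the integral
into a partial sum of the series $2\pi\I\,\hat\Phi(\ze)$. To bound the error,
move $\mathcal C$ to the boundary of
$\{\abs z\geq p/\ze,\ \abs{\arg z}\leq\frac{2\pi}3\}$. By~\eqref{gevrey} the
error is $O\big(p^{N+1}(\ee M\ze)^p\big)$, which tends to~$0$ as $p\to\infty$
if $\ee M\ze<1$.

Let $u\defeq(v_*^-)\ii$, so that $u(Z)=Z+O(\log\abs Z)$. For $Y$ large, $u$ is
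holomorphic on the quadrants $Q_\pm\defeq\{\RE Z\leq0,\ \pm\IM Z\geq Y\}$, and
$u'\to1$ at infinity there by Cauchy's inequality. We choose as ends
of~$\mathcal C$ the images by~$u$ of the half-lines
$\pm\I Y+\ee^{\pm2\pi\I/3}\R^+$. For $z=u(Z)$ on these ends, the definitions of
$v_*^\pm$ and~$P_\pm$ give
\[
\ph^+(z)=\ph^-(z)+P_\pm(Z),\qquad
z^{-\al}=\ka_\pm\,\ee^{\om(Z-z-\ph^-(z))},
\]
where $\ka_+\defeq1$ and $\ka_-\defeq\ee^{-2\pi\I\rho\om}=\ee^{4\pi^2m\rho}$
account for the two branches of $\log z$. The form integrated in~\eqref{inv}
becomes $\ka_\pm\,\ee^{(\ze-\om)u(Z)+\om Z}G_\pm(Z)\,\dd Z$, with
\[
G_\pm\defeq\big(P_\pm+(\ph^--[\ti\ph]_N)\circ u\big)\,\ee^{-\om\ph^-\circ u}\,u'.
\]
The function $G_\pm$ is holomorphic and bounded on all of~$Q_\pm$, and
$G_\pm-P_\pm\to0$ at infinity. Since
$(\ze-\om)u(Z)+\om Z=\ze Z+O(\log\abs Z)$, we may rotate the half-lines inside
$Q_\pm$ until they are horizontal. Hence
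$2\pi\I\,\hat\Phi=\ka_-I_--\ka_+I_+$ up to an entire function, where
\[
I_\pm(\ze)\defeq\int_{\pm\I Y-\infty}^{\pm\I Y}
\ee^{(\ze-\om)u(Z)+\om Z}G_\pm(Z)\,\dd Z.
\]
These integrals are holomorphic for $\RE\ze>0$, so the identity extends to this
half-plane, which contains~$\Ga$.

Now put $\ze=\om+\eta$ and $Z=\pm\I Y-x/\eta$, and let $\eta\downarrow0$. Then
$\ee^{\om Z}$ is bounded, while $\ee^{\eta u(Z)}$ tends to $\ee^{-x}$ and is
uniformly $O(\ee^{-x/2})$. By dominated convergence,
\[
\eta\,I_\pm(\om+\eta)=\int_0^\infty\ee^{-x}\,\ee^{\om Z}P_\pm(Z)\,\dd x+o(1).
\]
Integrate the absolutely convergent Fourier series of $\ee^{\om Z}P_\pm(Z)$
termwise. As
$\int_0^\infty\ee^{-x-2\pi\I jx/\eta}\,\dd x=\eta/(\eta+2\pi\I j)$, only its
constant term survives in the limit. That term is $A_{-m}$ if $\mp m>0$, and
$0$ otherwise. On the other hand,
$2\pi\I\,\eta\,\hat\Phi(\om+\eta)\to S^\Ga_\om$ by~\eqref{bridge}. Thus
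$S^\Ga_\om=\ka_-A_{-m}$ for $m>0$ and $S^\Ga_\om=-A_{-m}$ for $m<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThBE}]
\emph{The estimate.}
Parametrize $\ga\in\RL$ by arc length $s\in[0,\ell]$, and extend it backwards
by the spiral
\[
\ga(s)\defeq\ee^{s/(\be+1)},\qquad s\leq0.
\]
As $\RE(\be+1)>0$, the spiral has finite length and $\abs\ga$ increases along
it from $0$ to~$1$. It can replace $(0,1]$ in~\eqref{rec}: the integrand lies
in $\xi^\be\OD$, so it has a primitive in $\xi^{\be+1}\OD$, which tends to~$0$
at the origin along both paths.

On the spiral we have $\ga(s)^{\be+1}=\ee^s$, $\ga'/\ga=1/(\be+1)$ and
$K\big(\ga(\sigma),\ga(s)\big)=\al+O(\abs{\ga(s)})$ for $\sigma\leq s$.
For $s>0$ we have $\abs{\ga'}=1$, and $K$, $1/(\ee^\ze-1)$ and $\hat\Phi_0$ are
bounded in terms of $\eps$ and~$L$ (note that $\abs{\arg\ga(s)}\leq L/\eps$).
Since $\La\geq\la$, there is therefore $C>0$, independent of $\ga\in\RL$, such
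that for $\sigma\leq s\leq\ell$
\[
\abs[\big]{\hat\Phi_0(\ga(s))\,\ga'(s)}\leq C\ee^s,\qquad
\abs*{\frac{K\big(\ga(\sigma),\ga(s)\big)\,\ga'(s)}{\ee^{\ga(s)}-1}}
\leq\La\big(1+C\abs{\ga'(s)}\big).
\]
Set $y_k(s)\defeq\abs{\hat\Phi_k(\ga(s))\,\ga'(s)}$ and
$w(s)\defeq\exp\big(s+C\int_{-\infty}^s\abs{\ga'}\big)$. Then \eqref{rec} gives
\[
y_0\leq Cw',\qquad
y_k(s)\leq\La\,\frac{w'(s)}{w(s)}\int_{-\infty}^sy_{k-1}.
\]
As $w(-\infty)=0$, we get $y_k\leq C\La^kw'$ by induction. This is the required
bound, because on $[0,\ell]$ we have $\abs{\ga'}=1$ and $w'$ is bounded
independently of~$\ga$.

\smallskip
\emph{The singularity of $\hat\Phi_k$.}
Put $F_k(\ze)\defeq\cont_\Ga\hat\Phi_k(\om+\ze)$ and
$K^\om(\xi,\ze)\defeq K(\om+\xi,\om+\ze)$. By~\eqref{kernel}, $K^\om=K_c$ with
$c=c_\al\,\ee^{-\om b}=\ee^{-\om b_*}$, so $K^\om$ is the kernel of~$B^\om$.

Since $F_0\in\ze\ii\OD$, the series $\ti\Phi_0$ is $(\om,\Ga)$-simple and
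$\Al\ti\Phi_0$ is a constant $S^\Ga_{\om,0}$. Suppose that $F_{k-1}$ has the
form~\eqref{simple}, and let
\[
W(x,\ze)\defeq aK^\om(0,\ze)+\int_0^xK^\om(\xi,\ze)\hat\chi(\xi)\,\dd\xi.
\]
The function
\[
K^\om(x,\ze)F_{k-1}(x)-\frac{\partial}{\partial x}
\Big(W(x,\ze)\frac{\log x}{2\pi\I}\Big)
=\frac{aK^\om(x,\ze)-W(x,\ze)}{2\pi\I x}+K^\om(x,\ze)\hat R(x)
\]
is holomorphic on $D\times\C$; we integrate it from $x=1$ to $x=\ze$.
In~\eqref{rec}, the part of the integral from $0$ to $\om+1$ is entire
in~$\ze$. Hence
\[
(\ee^\ze-1)F_k(\ze)=W(\ze,\ze)\frac{\log\ze}{2\pi\I}+H(\ze),\qquad H\in\OD.
\]
By Lemma~\ref{LmKer}, $W(\ze,\ze)$ is the Borel transform of
$B^\om\Al\ti\Phi_{k-1}$. It vanishes at~$0$ because $K(\om,\om)=0$. Dividing by
$\ee^\ze-1$, we see that $\ti\Phi_k$ is $(\om,\Ga)$-simple, with
\[
\Al\ti\Phi_k=S^\Ga_{\om,k}+EB^\om\Al\ti\Phi_{k-1},
\qquad S^\Ga_{\om,k}\defeq2\pi\I H(0).
\]
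The first formula of~\eqref{bridge} follows by induction.

\smallskip
\emph{Summation.}
Every compact subset of~$X$ is covered by the paths of some~$\RL$, so
Lemma~\ref{LmSum} applies to the~$\ti\Phi_k$. It shows that
$S^\Ga_{\om,k}=O(\La^k)$ and that $\ti\phi\defeq\sum\ti\Phi_k$ is
$(\om,\Ga)$-simple, with $\hat\phi=\sum\hat\Phi_k$. Together with the
Proposition, it gives
$\Al\ti\phi=S^\Ga_\om\sum\ti\Psi_k=S^\Ga_\om\,\ee^{-\om\ti\ph}$.

It remains to check that $\ti\phi=\ti\Phi$. The operator $E_\be B_\al$ commutes
with coefficientwise sums, since each coefficient of its output depends on
finitely many coefficients of its input. Thus
$\ti\phi=E_\be b_\al+E_\be B_\al\ti\phi$, that is,
\[
(C_{\id-1}-c_\al\,C_{\id+b})\ti\phi=b_\al.
\]
Multiplying \eqref{bN} by $z^{-\al}(1-z\ii)^{-\al}$ shows that $\ti\Phi$ solves
the same equation. The operator on the left sends $z^{-\be-n-1}$ to a series
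with leading term $(N+n+1)\,z^{-\be-n-2}$, so it is injective on
$z^{-\be-1}\C[[z\ii]]$. Hence $\ti\phi=\ti\Phi$.
\end{proof}

\end{document}
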